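\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CW}{\mathcal W}
\newcommand{\CY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exact decay rate of spectral gaps]{Exact decay rate of spectral gaps of analytic quasi-periodic Schr\"odinger operators}
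\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one-frequency analytic Schr\"odinger operators with $\beta(\alpha)=0$, we prove that the spectral gaps accumulating at a non-critical Type I energy $E$ have length $e^{-\gamma(E)|k|+o(k)}$. Here $k$ is the label, and $\gamma(E)$ is the Lyapunov exponent in the supercritical regime and $2\pi$ times the subcritical radius in the subcritical regime. For a prevalent potential the same law holds at every subcritical energy, with no Type I assumption. The exact rate was previously known for the almost Mathieu operator with Diophantine frequency.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\alpha$ be irrational and $\T=\R/\Z$. Let $C^\omega_r$ be the Banach space of bounded holomorphic functions on $\{x\in\C/\Z:|\Im x|<r\}$ that are real on $\T$, with the supremum norm $|\cdot|_r$. A potential $V\in C^\omega_r$ and a phase $x\in\T$ define the operator
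$$
(H_x\psi)_m=\psi_{m+1}+\psi_{m-1}+V(x+m\alpha)\psi_m
$$
on $\ell^2(\Z)$. Its spectrum $\Sigma=\Sigma_V$ does not depend on $x$. The integrated density of states $N=N_V$ is continuous, and $\Sigma$ is the support of $dN$. For $k\in\Z\setminus\{0\}$ we write
$$
\{E\in\R: N(E)\equiv k\alpha \bmod 1\}=[E_k^-,E_k^+],\qquad G_k=G_k(V)=(E_k^-,E_k^+).
$$
Every bounded component of $\R\setminus\Sigma$ is one of the $G_k$, by gap labelling \cite{JM,DS}. If $G_k$ is empty, the gap is called \emph{collapsed}. Throughout the paper we assume that
$$
\beta(\alpha):=\limsup_{j\to\infty}\frac{-\ln\|j\alpha\|_\T}{j}=0,
$$
where $\|\cdot\|_\T$ is the distance to $\Z$. This includes all Diophantine frequencies.

\subsection{Estimates on spectral gaps}
For the almost Mathieu operator (AMO), $V=2\lambda\cos2\pi x$, with $0<\lambda\ne1$ and Diophantine $\alpha$, the main theorem of Leguil--You--Zhao--Zhou \cite{LYZZ} states that
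\begin{equation}\label{lyzz}
\tilde C e^{-\tilde\xi|\ln\lambda||k|}\le |G_k|\le Ce^{-\xi|\ln\lambda||k|}
\end{equation}
for every $\xi<1$ and some numerical constant $\tilde\xi>1$. Ge--You--Zhou \cite{GYZ} closed the distance between the exponents: under the same assumptions, $|k|^{-1}\ln|G_k|\to-|\ln\lambda|$. These lower bounds are specific to the cosine, whose Aubry dual is again a second order operator. We determine the exact rate for general analytic potentials.

The answer is expressed through Avila's global theory \cite{Av}. For $|y|<r$, let $L(z,y)$ be the Lyapunov exponent of the cocycle $(\alpha,S_z(\cdot+\ii y))$, where
$S_z=\left(\begin{smallmatrix}z-V&-1\\1&0\end{smallmatrix}\right)$, and let $L(z)=L(z,0)$. For $E\in\Sigma$, put
$$
h(E)=\sup\{y\in[0,r):L(E,y)=L(E)\},\qquad \gamma(E)=L(E)+2\pi h(E).
$$
The energy $E$ is \emph{supercritical} if $L(E)>0$, \emph{subcritical} if $h(E)>0$, and \emph{critical} if $\gamma(E)=0$. Exactly one of these cases occurs. Following Ge--Jitomirskaya--You \cite{GJY}, $E$ is of \emph{Type I} if $h(E)<r$ and the right derivative of $L(E,\cdot)$ at $h(E)$ equals $2\pi$. On the spectrum of the AMO one has $L(E,y)=\max\{0,\ln\lambda+2\pi|y|\}$ \cite{Av}. So all its energies are of Type I when $2\pi r>-\ln\lambda$, and $\gamma\equiv|\ln\lambda|$.

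\begin{theorem}\label{main1}
Let $\beta(\alpha)=0$ and $V\in C^\omega_r$. If $E\in\Sigma_V$ is non-critical and of Type I, then
\begin{equation}\label{law}
\lim_{|k|\to\infty,\ E_k^-\to E}\ \frac{\ln|G_k(V)|}{|k|}=-\gamma(E).
\end{equation}
\end{theorem}

The potential need not be small, large, even, or a trigonometric polynomial. The hypothesis on $(V,E)$ is open and $\gamma$ is continuous (see Section \ref{sec-global}). Compactness therefore gives the following robust and sharp form of \eqref{lyzz}.

\begin{corollary}\label{cor}
Let $\beta(\alpha)=0$, and let $\mathcal K\subset\Sigma_V$ be a compact set of non-critical Type I energies. For every $\eps>0$ and all but finitely many $k$ with $E_k^-\in\mathcal K$,
$$
e^{-(\gamma(E_k^-)+\eps)|k|}\le|G_k(V)|\le e^{-(\gamma(E_k^-)-\eps)|k|}.
$$
If $0<\lambda\neq1$ and $2\pi r>-\ln\lambda$, this applies with $\mathcal K=\Sigma_V$ to every $V$ in a $C^\omega_r$-neighborhood of $2\lambda\cos2\pi x$.
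\end{corollary}

We now compare this with earlier work. Exponential upper bounds go back to Moser--P\"oschel \cite{MP} and Damanik--Goldstein \cite{DG}. For small potentials and Diophantine $\alpha$, the rate in \cite{LYZZ} approaches $2\pi r$. For typical subcritical spectra, \cite{LYZZ} gives an unspecified positive rate. The gaps of the non-critical AMO are all open, by Avila--You--Zhou \cite{AYZ}. For Type I operators, Cantor spectrum was proved in \cite{GJY}. Their gaps were shown to be open by Li--Xu--Zhou \cite{LXZ} in the supercritical regime, and by Ge and by Li in the subcritical regime (see \cite{Ge}). See also \cite{GWX} for cosine-like potentials at large coupling. The Type I results hold for all irrational frequencies, but do not give the asymptotic size of the gaps. To our knowledge, \eqref{law} was known only for the cosine.

\subsection{Typical potentials}
The Type I hypothesis cannot simply be dropped: for $V=2\lambda\cos4\pi x$, all gaps with odd label are collapsed. In the subcritical regime, however, such examples are exceptional. Recall that a set of potentials is \emph{prevalent} if its complement lies in a Borel set all of whose translates are null for some compactly supported probability measure.

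\begin{theorem}\label{main2}
Let $\beta(\alpha)=0$ and $r>0$. For a prevalent set of $V\in C^\omega_r$, the law \eqref{law} holds at every subcritical energy $E\in\Sigma_V$.
\end{theorem}

The upper bound in Theorem \ref{main2} holds for every potential (Corollary \ref{cor-upper}). The closest earlier result is due to Li--You--Zhou \cite{LYZ}, who showed, for every irrational $\alpha$, that a prevalent potential has no collapsed subcritical gap. Theorem \ref{main2} gives the size of these gaps, and turns the upper bound of \cite[Theorem 1.4(1)]{LYZZ} into an exact asymptotic.

The supercritical analogue of Theorem \ref{main2} is false. Indeed, for Diophantine $\alpha$, Li--Wang--Wang--Zhou \cite{LWWZ} showed that having only finitely many collapsed supercritical gaps is not a prevalent property. We do not know whether the \emph{open} supercritical gaps of a prevalent potential obey \eqref{law}. Critical energies and frequencies with $\beta(\alpha)>0$ are not treated here.

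\subsection{Ideas of the proofs}
We use neither KAM theory nor the almost reducibility theorem. We work off the spectrum, where exact Bloch waves exist, either for $H$ (subcritical case) or for its Aubry dual (supercritical Type I case). In the second case they come from an index computation, which is a form of the multiplicative Jensen formula of \cite{GJYZ}. The two-dimensional solution space of Section \ref{sec-bloch} corresponds to the symplectic center of \cite{GJ,GJY}.

The main estimate is an a priori bound on the Fourier coefficients of these waves, with the sharp exponential rate, which remains effective as the energy approaches the spectrum. It rests on Lagrange interpolation along the orbit of the rotation, a tool taken from the localization proofs in \cite{J,AJ}. Since the gap label is a winding number, Jensen's formula converts this bound into the upper bound on $|G_k|$.

For the lower bounds, we show that an exponentially short gap produces two localized approximate eigenvectors at distance $|k|+o(k)$ from each other. At a Type I energy, a quantitative version of Puig's simplicity argument \cite{Puig,GJY} shows that they cannot be too accurate. At a general subcritical energy, we show instead that one Fourier mode of the potential opens the gap at speed at least $e^{-\gamma|k|-o(k)}$. This is a Moser--P\"oschel type computation. It is followed by the Borel--Cantelli scheme used in \cite{LYZ}.

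\section{Preliminaries}

We write $\e(x)=e^{2\pi\ii x}$. The Fourier coefficients of a function $f$ are $f_j$, and its mean is $[f]$. If $f$ has no zero on $\T$, its winding number is $\deg f$. If $f$ is also holomorphic near $\{2\pi|\Im x|\le|t|\}$, convexity of $y\mapsto[\ln|f(\cdot+\ii y)|]$ gives Jensen's inequality
\begin{equation}\label{jensen}
\sum_j|f_j|e^{tj}\ge\exp\big(t\deg f+[\ln|f|]\big).
\end{equation}
Inner products are linear in the first argument.

\subsection{Small divisors}
The assumption $\beta(\alpha)=0$ means that
\begin{equation}\label{beta}
\min_{0<|j|\le M}\|j\alpha\|_\T\ge e^{-o(M)}.
\end{equation}
Hence, if $f$ is holomorphic in a horizontal strip, the equation $\varphi(\cdot+\alpha)-\varphi=f-[f]$ has a holomorphic solution of mean zero there. On any smaller strip it is bounded by $C\sup|f|$. The next lemma is standard, and is proved in Appendix \ref{appA}.

\begin{lemma}\label{sine}
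Let $I$ be an interval of at most $M$ integers, let $t\in\R$, and let $j_0\in I$ minimize $\|t-j\alpha\|_\T$. Then $\prod_{j\in I\setminus\{j_0\}}|1-\e(t-j\alpha)|=e^{o(M)}$, uniformly in $I$ and $t$.
\end{lemma}

\subsection{Global theory}\label{sec-global}
We say that $z\in\C$ is \emph{hyperbolic at height $y$} if $(\alpha,S_z(\cdot+\ii y))$ is uniformly hyperbolic. At height $0$ this is equivalent to $z\notin\Sigma$.

\begin{theorem}[\cite{Av,BJ,JKS}]\label{global}
The function $L(z,y)$ is jointly continuous in $(V,z,y)$. It is convex and piecewise affine in $y$, with slopes in $2\pi\Z$. Moreover, $z$ is hyperbolic at height $y$ if and only if $L(z,y)>0$ and $L(z,\cdot)$ is affine near $y$.
\end{theorem}

Consequently slopes are stable: if $L(z,\cdot)$ is affine near a compact interval, it remains so, with the same slope, for nearby $(V,z)$. For real $E$ the function $L(E,\cdot)$ is even. It follows that, among pairs $(V,E)$ with $E\in\Sigma_V$, the subcritical ones and the non-critical Type I ones form open sets on which $\gamma$ is continuous.

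If $z$ is hyperbolic at height $y$, there are $B$ and $\mu$, holomorphic near $\T+\ii y$, with
\begin{equation}\label{diag}
B(x+\alpha)^{-1}S_z(x)B(x)=\mathrm{diag}(\mu(x),\mu(x)^{-1}),\quad \det B=1,\quad [\ln|\mu(\cdot+\ii y)|]=L(z,y).
\end{equation}
The slope of $L(z,\cdot)$ at $y$ is then $-2\pi\deg\mu(\cdot+\ii y)$. For $z\notin\Sigma$ the slope at $0$ vanishes, because it is locally constant on the connected set $\C\setminus\Sigma$ and is zero for real $z$.

\subsection{Aubry duality}
A \emph{kernel} $c=(c(n,\ell))_{n,\ell\in\Z}$ stands for the formal operator $\sum c(n,\ell)\e(\ell x)T^n$, where $Tf=f(\cdot+\alpha)$. The kernels with $\sum|c(n,\ell)|e^{sn+t\ell}<\infty$ form a Banach algebra $\CW_{s,t}$. Each kernel has two matrix representations,
$$
c_x(m,m')=\sum_\ell c(m'-m,\ell)\,\e(\ell(x+m\alpha)),\qquad
\hat c_\theta(j,j')=\sum_n c(n,j-j')\,\e(n(\theta+j'\alpha)).
$$
Let $\ell^2_s=\{\psi:(e^{-sm}\psi_m)\in\ell^2\}$. The algebra $\CW_{s,t}$ acts on $\ell^2_s$ through $c_x$ when $2\pi\Im x=-t$, and on $\ell^2_{-t}$ through $\hat c_\theta$ when $2\pi\Im\theta=-s$. The two representations are intertwined by the \emph{Bloch wave}
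$$
(\Psi_\theta u)(x)=\Big(\sum_ju_j\,\e(m\theta+j(x+m\alpha))\Big)_{m\in\Z}.
$$
The map $c^\sharp(n,\ell)=c(\ell,n)$ reverses products and sends $\CW_{s,t}$ to $\CW_{t,s}$. It exchanges the representations up to transposition: $c^\sharp_x=(\hat c_x)^T$.

We regard $H=T+T^{-1}+V$ as a kernel. For real $\theta$, its Aubry dual $\hat H_\theta$ is self-adjoint with spectrum $\Sigma$. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{inverses}
Let $z\in\C$, $|y|<r$ and $t=-2\pi y$.
\begin{enumerate}
\item There are kernels $\CF^\pm$, independent of $s$ and $y$, which invert $H-z$ in $\CW_{s,t}$ whenever $\pm s>L(z,y)$.
\item If $z$ is hyperbolic at height $y$, there is a kernel $\CG^y$, locally constant in $y$, which inverts $H-z$ in $\CW_{s,t}$ for $|s|<L(z,y)$. The matrices $\CG^y_x-\CF^\pm_x$ have rank one for $\Im x=y$.
\item If $z$ is hyperbolic at heights $y_1$ and $y_2$, and the slopes of $L(z,\cdot)$ there differ by $2\pi$, then $\hat\CG^{y_1}_\theta-\hat\CG^{y_2}_\theta$ has rank one for $2\pi|\Im\theta|<\min_iL(z,y_i)$.
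\end{enumerate}
\end{lemma}

\section{Bloch waves off the spectrum}\label{sec-bloch}

From now on we fix $V_*\in C^\omega_r$ and $E_*\in\Sigma_{V_*}$ in one of two cases.
\begin{itemize}
\item[(a)] $E_*$ is subcritical. We put $K=H$, and let $V$ vary near $V_*$.
\item[(b)] $E_*$ is supercritical and of Type I. We put $K=H^\sharp$, and keep $V=V_*$.
\end{itemize}
With $(a,b)=(V,2\cos2\pi\,\cdot)$ in case (a) and $(a,b)=(2\cos2\pi\,\cdot,V)$ in case (b), we have
$$
K_x(m,m')=b_{m'-m}+a(x+m\alpha)\delta_{mm'},\qquad \hat K_\theta(j,j')=a_{j-j'}+b(\theta+j\alpha)\delta_{jj'}.
$$
Write $\gamma=\gamma(E_*)$. The letter $g$ denotes an arbitrary number in $(\gamma/2,\gamma)$, and $\eta,\eps$ denote arbitrarily small positive numbers. \emph{All statements below concern $(V,z)$ in a neighborhood of $(V_*,E_*)$.} This neighborhood and the constants $C,c>0$ may depend on $g,\eta,\eps$. The constants do not depend on $(V,z)$.

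\subsection{Construction}

\begin{lemma}\label{setting}
There is $0<\eta_0<\min\{\gamma/2,\pi r\}$, independent of $g$ and $\eta$, with the following properties.
\begin{enumerate}
\item $K-z$ has inverses $R^\pm$ which are bounded, Lipschitz in $(V,z)$ and holomorphic in $z$, as elements of $\CW_{s,t}$, for $\eta\le\pm s\le\eta_0$ and $|t|\le g$.
\item If $z\notin\Sigma_V$, then $K-z$ has an inverse $R$ in $\CW_{s,t}$ for $|t|\le g$ and all small $|s|$. The kernels $X^+=R-R^-$ and $X^-=R^+-R$ satisfy $\operatorname{rank}X^\pm_x=1$ for $2\pi|\Im x|\le g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $L(z,\cdot)$ is constant and smaller than $\eta$ near $[-g/2\pi,g/2\pi]$, and it is positive if $z\notin\Sigma_V$. Take $R^\pm=\CF^\pm$ and $R=\CG^0$, and apply Lemma \ref{inverses}(1),(2).

In case (b), choose $\eta_0$ so that $L(E_*,y)=\gamma+2\pi|y|$ for $2\pi|y|\le2\eta_0$. For $z$ near $E_*$ we have $L(z,y)>g$ on this interval, and the slope is $\pm2\pi$ for $\eta\le\pm2\pi y\le\eta_0$. Take $R^\pm=(\CG^{\mp\eta_0/2\pi})^\sharp$ and $R=(\CG^0)^\sharp$, and apply Lemma \ref{inverses}(2),(3).

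In both cases the dependence on $(V,z)$ follows from the Neumann series at $(V_*,E_*)$.
\end{proof}

The kernel $F=R^+-R^-$ is defined on the spectrum too, and equals $X^++X^-$ off it. It satisfies
\begin{equation}\label{Fbound}
|F(n,\ell)|\le Ce^{\eta|n|-g|\ell|},
\end{equation}
and the Lipschitz constant of $F(n,\ell)$ in $(V,z)$ obeys the same bound.

\begin{lemma}\label{bloch}
For $z\notin\Sigma_V$ there are $\theta^\pm\in\C$ and vectors $u^\pm,\tilde u^\pm\in\ell^2_g\cap\ell^2_{-g}$ such that, for real $x$,
$$
X^\pm_x=\psi^\pm(x)\,\tilde\psi^\pm(x)^*,\qquad \psi^\pm=\Psi_{\theta^\pm}u^\pm,\quad\tilde\psi^\pm=\Psi_{\overline{\theta^\pm}}\,\tilde u^\pm .
$$
Moreover $\hat K_{\theta^\pm}u^\pm=zu^\pm$, $\hat K_{\overline{\theta^\pm}}\tilde u^\pm=\bar z\tilde u^\pm$, and
\begin{equation}\label{imtheta}
c\dist(z,\Sigma_V)\le\pm\Im\theta^\pm\le\eta/2\pi.
\end{equation}
\end{lemma}

\begin{proof}
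We drop the sign. Take a column of $X_x$ that is not identically zero, and divide out its finitely many common zeros in a neighborhood of the strip $2\pi|\Im x|\le g$. This gives a holomorphic family of nonzero sequences $\phi(x)$ spanning the range of $X_x$, with $\sup_{x,m}|\phi_m(x)|e^{-\eta|m|}<\infty$.

Since $X_x(m+1,m'+1)=X_{x+\alpha}(m,m')$, we have $\phi_{m+1}(x)=\mu(x)\phi_m(x+\alpha)$ for a holomorphic $\mu$ without zeros. The growth bound gives $|[\ln|\mu(\cdot+\ii y)|]|\le\eta$ for $2\pi|y|\le g$. As $\eta<g$, this forces $\deg\mu=0$. Hence $\mu=\e(\theta)e^{\varphi(\cdot+\alpha)-\varphi}$, with $\varphi$ holomorphic and $2\pi|\Im\theta|\le\eta$. Then $\psi=e^\varphi\phi$ satisfies $\psi_{m+1}(x)=\e(\theta)\psi_m(x+\alpha)$, which means that $\psi=\Psi_\theta u$. The other factor of $X_x$ is holomorphic in the same strip, and covariance gives it the stated form.

The eigenvalue equations express $(K-z)X=X(K-z)=0$. The columns of $X^\pm_x$ decay exponentially at $\pm\infty$, which gives the sign of $\Im\theta^\pm$. Finally, $\|(\hat K_{\Re\theta}-z)u\|\le C|\Im\theta|\|u\|$ gives the lower bound in \eqref{imtheta}.
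\end{proof}

With the rank one matrices $P^\pm=u^\pm(\tilde u^\pm)^*$, the lemma reads
\begin{equation}\label{expansion}
X^\pm(n,\ell)=\sum_j\e(-n(\theta^\pm+j\alpha))\,P^\pm(j+\ell,j).
\end{equation}
We may multiply both $\psi^\pm$ and $\tilde\psi^\pm$ by $\e(jx)$. This replaces $\theta^\pm$ by $\theta^\pm-j\alpha$ and translates $u^\pm,\tilde u^\pm$ by $j$. We next remove this freedom.

\subsection{The flux form}
For real $x$, let $\CE_x(z)$ be the space of solutions of $K_x\psi=z\psi$ in $\CY=\ell^2_{\eta_0}+\ell^2_{-\eta_0}$. Let $\chi$ be the indicator function of $\{m\ge0\}$, and let $\Gamma=K_x\chi-\chi K_x$. The entries of $\Gamma$ are $b_{m'-m}(\chi(m')-\chi(m))$. So $\Gamma$ is independent of $x$ and maps $\CY$ boundedly to $\ell^2_{\eta_0}\cap\ell^2_{-\eta_0}$. The \emph{flux} is the Hermitian form
$$
\Omega(\psi,\phi)=\ii\la\Gamma\psi,\phi\ra,\qquad\Omega(\psi)=\Omega(\psi,\psi).
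$$
With $(\tau\psi)_m=\psi_{m+1}$, direct computation gives
\begin{align}
\Omega(\tau\psi,\tau\phi)-\Omega(\psi,\phi)&=-2\Im z\;\psi_0\overline{\phi_0}\qquad(\psi,\phi\in\CE_x(z)),\label{shift}\\
[\Omega(\Psi_\theta u,\Psi_{\bar\theta}\tilde u)]&=\frac1{2\pi}\sum_jb'(\theta+j\alpha)u_j\overline{\tilde u_j}.\label{average}
\end{align}
Summing \eqref{shift} in the direction of decay, we get
\begin{equation}\label{signs}
\pm\Omega(\psi^\pm)\ge0,\quad\pm\Omega(\tilde\psi^\pm)\ge0\qquad\text{for }\Im z\ge0,
\end{equation}
with equality exactly when $z$ is real.

If $\psi\in\CE_x(z)$, then $(K_x-z)\chi\psi=\Gamma\psi$. Hence $\chi\psi=R^+_x\Gamma\psi$ and $(1-\chi)\psi=-R_x^-\Gamma\psi$, so $F_x\Gamma$ is a projection of $\CY$ onto $\CE_x(z)$. On a half-line where $\psi$ decays, $R$ may be used in place of $R^\pm$. This gives $\psi^\pm=X_x^\pm\Gamma\psi^\pm$, and therefore
\begin{equation}\label{normal}
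\Omega(\psi^\pm,\tilde\psi^\pm)=\ii,\qquad\|\psi^\pm(x)\|_\CY\|\tilde\psi^\pm(x)\|_\CY\ge c.
\end{equation}

\begin{lemma}\label{functional}
There are functionals $\Lambda^\pm_x(\psi)=\sum_m\Lambda^\pm_m(x)\psi_m$, given by finite sums whose coefficients are trigonometric polynomials independent of $(V,z)$, such that
$$
|\Lambda^\pm_x(\psi)|\ge c\|\psi\|_\CY\qquad\text{whenever }\psi\in\CE_x(z)\text{ and }\pm\Omega(\psi)\ge0.
$$
In case (a) we take $\Lambda^\pm(\psi)=\psi_0\mp\ii\psi_{-1}$.
\end{lemma}

\begin{proof}
In case (a), $|\psi_0\mp\ii\psi_{-1}|^2=|\psi_0|^2+|\psi_{-1}|^2\pm\Omega(\psi)$, and $\psi=F_x\Gamma\psi$ is controlled by $\psi_0$ and $\psi_{-1}$.

Consider case (b). The projection $F_x\Gamma$ is continuous in $(x,z)$. For $z\notin\Sigma$ its range has the basis $\psi^\pm$, so it always has rank two. At $z=E_*$ we have $F_x^*=-F_x$, so $\Omega(\psi,F_x\delta_m)=-\ii\psi_m$ for $\psi\in\CE_x(E_*)$. Thus $\Omega$ is nondegenerate on this space. Letting $z\to E_*$ in \eqref{signs} shows that it is not definite, so its signature is $(1,1)$.

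Complex line bundles over $\T$ are trivial, so there are continuous sections $\phi^\pm(x)\in\CE_x(E_*)$ with $\Omega(\phi^\pm)=\pm1$. The functional $\Omega(\cdot,\phi^\pm(x))$ vanishes on no nonzero $\psi\in\CE_x(E_*)$ with $\pm\Omega(\psi)\ge0$. By compactness it satisfies the required bound. The bound survives a small change of $z$ and a uniform approximation of the functional by one of the required form.
\end{proof}

From now on $\Im z\ge0$, and we normalize the Bloch waves by
\begin{equation}\label{degree}
\deg\Lambda^\pm(\psi^\pm)=0.
\end{equation}
The function $\Lambda^\pm(\psi^\pm)\overline{\Lambda^\pm(\tilde\psi^\pm)}$ is a fixed linear combination of entries of $X_x^\pm$. Its modulus is at least $c$, by \eqref{signs} and \eqref{normal}. By continuity and connectedness, $\deg\Lambda^\pm(\tilde\psi^\pm)$ does not depend on $(V,z)$.

\subsection{The quasi-momentum}
Put $\vartheta=\theta^+-\theta^-$ and $\sigma=\Im\vartheta>0$.

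\begin{lemma}\label{thouless}
There are $c_0\in\R$ and a function $\kappa$, holomorphic near $E_*$ and real on $\R$, such that
\begin{equation}\label{vartheta}
\vartheta(z)\equiv\frac\ii\pi\int\log(z-E')\,dN_V(E')+\ii\kappa(z)+c_0\mod1.
\end{equation}
Moreover $2\pi\ii\vartheta'=X^+(0,0)-X^-(0,0)$. In case (a) we have $\kappa=0$, $c_0=0$ and $\theta^\pm\equiv\pm\frac{\ii}{2\pi}\int\log(z-E')\,dN_V(E')$.
\end{lemma}

\begin{proof}
Run the proof of Lemma \ref{bloch} near $\T$ with the section $\phi=\psi^\pm/\Lambda^\pm(\psi^\pm)$, which is holomorphic in $(x,z)$. This respects \eqref{degree}, and shows that $\theta^\pm$ and $u^\pm$ can locally be chosen holomorphic in $z$. Differentiate $\hat K_{\theta^\pm}u^\pm=zu^\pm$ and pair with $\tilde u^\pm$. By \eqref{average} and \eqref{normal}, we get $2\pi\ii(\theta^\pm)'=\la u^\pm,\tilde u^\pm\ra=X^\pm(0,0)$. Hence
$$
2\pi\ii\vartheta'=2R(0,0)-R^+(0,0)-R^-(0,0).
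$$
Here $R(0,0)=\int(E'-z)^{-1}dN_V(E')$. The sum $R^+(0,0)+R^-(0,0)$ is holomorphic near $E_*$, and it is real for real $z$ because then $(R_x^+)^*=R_x^-$. Integration gives \eqref{vartheta}.

In case (a) with $\Im z>0$, \eqref{signs} says that $\mp\Im(\psi_0^\pm/\psi_{-1}^\pm)>0$. So \eqref{degree} means $\deg\psi^\pm_{-1}=0$, and $2\pi\ii\theta^\pm\equiv[\log(\psi_0^\pm/\psi_{-1}^\pm)]$. This function is holomorphic in the whole upper half-plane and has real part $\mp L(z)$. By the Thouless formula and the behavior at infinity, it equals $\mp\int\log(z-E')\,dN_V(E')$.
\end{proof}

We use the right-hand side of \eqref{vartheta} to extend $\vartheta$ to the real axis, where
\begin{equation}\label{realpart}
\Re\vartheta(E)\equiv N_V(E)+c_0 \mod 1.
\end{equation}
The function $\sigma=L/\pi+\Re\kappa$ is continuous and subharmonic in a disc around $E_*$, and $\sigma(\bar z)=\sigma(z)$. It vanishes on $\Sigma_V$. Indeed, any nearby $(V,E)$ with $E\in\Sigma_V$ can serve as the base point, with the same $R^\pm$, and then \eqref{imtheta} holds near it for every $\eta$.

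\section{Uniform decay of the Bloch waves}

For a trigonometric polynomial $f(t)=\sum_nf_n\e(nt)$, put $F[f](\ell)=\sum_nf_nF(-n,\ell)$. By \eqref{expansion},
\begin{equation}\label{test}
F[f](\ell)=\sum_\pm\sum_jf(\theta^\pm+j\alpha)P^\pm(j+\ell,j).
\end{equation}
If $f$ has degree at most $M$, then \eqref{Fbound} gives
\begin{equation}\label{testbound}
|F[f](\ell)|\le Ce^{\eta M}e^{-g|\ell|}\sup_\T|f|.
\end{equation}

\begin{prop}\label{apriori}
For $z\notin\Sigma_V$ with $\Im z\ge0$,
\begin{align}
\sum_j|P^\pm(j+\ell,j)|&\le\sigma^{-1-\eps}e^{-g|\ell|},\label{off}\\
|P^\pm(i,j)|&\le\sigma^{-3}e^{-g(|i|+|j|)}.\label{center}
\end{align}
\end{prop}

\begin{proof}
Fix $g_1\in(g,\gamma)$, and let $A=\max_\pm\sup_{i,j}|P^\pm(i,j)|e^{g|i-j|}$. By Lemma \ref{bloch}, applied with $g_1$, the supremum is finite and attained. Given $\ell$, let $j_\pm$ maximize $|P^\pm(j+\ell,j)|$. Since $P^\pm$ has rank one,
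$$
|P^\pm(j+\ell,j)|^2\le|P^\pm(j+\ell,j)P^\pm(j_\pm+\ell,j_\pm)|=|P^\pm(j+\ell,j_\pm)P^\pm(j_\pm+\ell,j)|.
$$
Therefore
\begin{equation}\label{tail}
|P^\pm(j+\ell,j)|\le Ae^{-g\max\{|\ell|,|j-j_\pm|\}}.
\end{equation}

Now take an $\ell$ at which $A$ is attained, say with the sign $+$; the other case is symmetric. Let $M=\lceil2|\ell|+2g^{-1}\ln(1/\sigma)\rceil$ and
$$
f(t)=\prod_{0<|j-j_+|\le M}\big(1-\e(t-\theta^+-j\alpha)\big)\prod_{|j-j_-|\le M}\big(1-\e(t-\theta^--j\alpha)\big).
$$
As $(V,z)\to(V_*,E_*)$, we have $\sigma\to0$ and $M\to\infty$. Lemma \ref{sine} and Bernstein's inequality give $|f|\le e^{o(M)}$ on $|\Im t|\le\sigma$. Lemma \ref{sine} also gives $|f(\theta^++j_+\alpha)|\ge\sigma e^{-o(M)}$, because
$$
|1-\e(t)|\ge e^{-\pi|\Im t|}\max\{|1-\e(\Re t)|,|\Im t|\}.
$$
In \eqref{test}, the polynomial $f$ kills all terms with $|j-j_\pm|\le M$, except the one at which $A$ is attained. We bound the terms with $|j-j_\pm|>M$ by \eqref{tail}. We bound the left-hand side by \eqref{testbound}, with $g_1$ and arbitrarily small $\eta$. The result is
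$$
\sigma Ae^{-g|\ell|}\le e^{o(M)}\big(e^{-g_1|\ell|}+Ae^{-gM}\big).
$$
Since $e^{-gM/2}\le\sigma e^{-g|\ell|}$, the last term can be absorbed on the left. Thus
$$
\sigma A\le e^{o(M)-(g_1-g)|\ell|}\le\sigma^{-o(1)}.
$$
Summing \eqref{tail} over $j$ proves \eqref{off}, since $g$ and $\eps$ are arbitrary.

To prove \eqref{center}, we drop the sign. As $|\Lambda(\psi)||\Lambda(\tilde\psi)|\ge c$, we can rescale $u$ and $\tilde u$, keeping $P$ fixed, so that both $[\ln|\Lambda(\psi)|]$ and $[\ln|\Lambda(\tilde\psi)|]$ are at least $-C$. The two winding numbers are bounded. So \eqref{jensen} gives $\sum_j|\tilde u_j|e^{-tj}\ge c$ for $t=\pm g$. Using \eqref{off} with $g_1$, we find
$$
c|u_i|e^{ti}\le\sum_j|P(i,j)|e^{t(i-j)}\le C\sigma^{-1-\eps}.
$$
Hence $|u_i|\le C\sigma^{-1-\eps}e^{-g|i|}$. The same holds for $\tilde u$, and \eqref{center} follows.
\end{proof}

\begin{corollary}\label{holder}
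For $E\in\Sigma_V$ near $E_*$ and small $t>0$,
$$
N_V(E+t)-N_V(E-t)\le C\max_{|z-E|\le2t}\sigma(z)\le Ct^{1/3}.
$$
\end{corollary}

\begin{proof}
By Jensen's formula and $\sigma(E)=0$, the mean of $\sigma$ over the circle $|z-E|=2t$ equals $\frac1\pi\int_0^{2t}(N_V(E+s)-N_V(E-s))\frac{ds}s$. This gives the first inequality. By Lemma \ref{thouless} and \eqref{off}, $|\vartheta'|\le\sigma^{-2}$. So $\sigma^3$ is Lipschitz, which gives the second.
\end{proof}

\section{Gap estimates}

\subsection{Upper bound}

\begin{prop}\label{upper}
If $E\notin\Sigma_V$ is real, then $N_V(E)+c_0\equiv n\alpha$ for some $n\in\Z$, and
$$
c\dist(E,\Sigma_V)\le\sigma(E)\le Ce^{-g|n|}.
$$
\end{prop}

\begin{proof}
The first inequality is \eqref{imtheta}. The solution $\tilde\psi^+(x)\in\CE_x(E)$ decays at $-\infty$. So $\tilde\psi^+=\varphi\psi^-$, with $\varphi$ continuous and nowhere zero. Comparing shifts gives $\varphi(x+\alpha)=\e(\theta^--\overline{\theta^+})\varphi(x)$. Hence $\varphi$ is a multiple of some $\e(-nx)$, and $\Re\vartheta\equiv n\alpha$. By \eqref{realpart}, this is the asserted congruence.

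Both $\psi^+$ and $\tilde\psi^+$ have zero flux. So the function $w=\Lambda^+(\psi^+)\overline{\Lambda^-(\tilde\psi^+)}$ satisfies $|w|\ge c$, by Lemma \ref{functional} and \eqref{normal}. By \eqref{degree}, $\deg w=n$. On the other hand, $w$ is a fixed linear combination of entries of $X_x^+$. Thus \eqref{expansion} and \eqref{off} give $\sum_\ell|w_\ell|e^{g|\ell|}\le C\sigma^{-1-\eps}$. Now \eqref{jensen} yields $e^{g|n|}\le C\sigma^{-1-\eps}$. As $g$ and $\eps$ are arbitrary, the proof is complete.
\end{proof}

\begin{corollary}\label{cor-upper}
In cases (a) and (b), $\limsup|k|^{-1}\ln|G_k(V_*)|\le-\gamma$ as $|k|\to\infty$ and $E_k^-\to E_*$.
\end{corollary}

\begin{proof}
Only open gaps matter, and their lengths tend to zero because they are disjoint. Apply Proposition \ref{upper} at their midpoints. Since $(n-k)\alpha\equiv c_0$, the difference $n-k$ is constant.
\end{proof}

\subsection{Structure of a short gap}

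\begin{defi}
Let $\rho>0$. A sequence of triples $(V,E,n)$ is \emph{$\rho$-short} if $(V,E)\to(V_*,E_*)$, $|n|\to\infty$, $E\in\Sigma_V$, $N_V(E)+c_0\equiv n\alpha$, and the interval $J=\{E':N_V(E')=N_V(E)\}$ has length at most
$$
d:=e^{-\rho|n|}.
$$
\end{defi}

The interval $J$ may be a point. Fix such a sequence and put $z=E+\ii d$. We write $A\lesssim B$ if $A\le e^{o(n)}B$ along the sequence, uniformly in all other variables.

\begin{lemma}\label{potential}
We have $|\vartheta(z)-\vartheta(E)|\lesssim d$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\rho)$ and put $D=e^{-\eps|n|}$. We claim that $\sigma(E')\le d$ for real $E'$ with $d\le|E'-E|\le D$. This is clear if $E'\in\Sigma_V$. Otherwise $E'\notin J$, and $N_V(E')+c_0\equiv n'\alpha$ for some $n'$. Corollary \ref{holder} gives $0<\|(n'-n)\alpha\|_\T\le CD^{1/3}$. Then $|n'|/|n|\to\infty$ by \eqref{beta}, and Proposition \ref{upper} proves the claim.

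Consider the disc $|\zeta|<D$ with the two real slits $|\zeta|\ge d$ removed. On this domain the function
$$
\frac2D\,\Re\sqrt{d^2-\zeta^2}+\frac{\Re(\zeta^2)}{D^2}
$$
is harmonic, and it is nonnegative on the slits. Since $\Re\sqrt{d^2-\zeta^2}\ge|\Im\zeta|$, its value at $\zeta=De^{\ii s}$ is at least $2|\sin s|+\cos2s\ge1$. As $\sigma\le1$ is subharmonic, the maximum principle gives
$$
\sigma(E+\zeta)\le C(|\zeta|+d)/D\qquad(|\zeta|\le D).
$$
By Corollary \ref{holder}, $|N_V(E+t)-N_V(E)|\le C(|t|+d)/D$ for $|t|\le D/2$, and this is trivial for larger $|t|$. By \eqref{vartheta}, $\Re(\vartheta(z)-\vartheta(E))$ equals the Poisson integral of $N_V-N_V(E)$ at $z$, up to $O(d)$. Hence $|\vartheta(z)-\vartheta(E)|\le Cd\ln(1/d)/D$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

We now multiply $\psi^-$ and $\tilde\psi^-$ by $\e(-nx)$, keeping the same notation. By Lemma \ref{potential} and \eqref{imtheta}, there is a real $\theta$ such that, for suitable representatives of $\theta^\pm$ modulo $1$,
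\begin{equation}\label{close}
|\theta^\pm-\theta|\lesssim d,\qquad cd\le\pm\Im\theta^\pm,\qquad\deg\Lambda^+(\psi^+)=0,\qquad\deg\Lambda^-(\psi^-)=-n.
\end{equation}
In case (a) we take $\theta=(N_V(E)-1)/2$, which depends only on $n$. The following proposition is the source of both lower bounds.

\begin{prop}\label{structure}
Along a $\rho$-short sequence, the matrix $\Phi=P^++P^-$ has the following properties.
\begin{enumerate}
\item $|\Phi(i,j)|\lesssim e^{-g|i-j|}$ and $\|(\hat K_\theta-E)\Phi\|\lesssim d$.
\item There are sites $j_1=o(n)$ and $j_2=-n+o(n)$ such that the columns $v^1=\Phi(\cdot,j_1)$ and $v^2=\Phi(\cdot,j_2)$ satisfy
$$
\|v^1\|,\ \|v^2\|,\ \min_\T|\Lambda^+(\Psi_\theta v^1)|,\ \min_\T|\Lambda^-(\Psi_\theta v^2)|\ \gtrsim1.
$$
\item For $|j|\le2|n|$ there is a trigonometric polynomial $f^j$ of degree $O(|n|)$, determined by $\theta,n,j,\rho,g$, such that $\sup_\T|f^j|\lesssim1$ and $\sum_\ell|\Phi(j+\ell,j)-F[f^j](\ell)|\lesssim d$.
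\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: interpolation.} Apply \eqref{center} with an exponent larger than $g$, and recall that $\sigma\ge cd$. We find an integer $C_1=C_1(\rho,g)\ge2$ such that, with $M=C_1|n|$,
\begin{equation}\label{tails}
\sum_{|i|+|j|>M}|P^\pm(i,j)|e^{g|i-j|}\le d.
\end{equation}
For $|j|\le M$, let
$$
f^j(t)=\prod_{|j'|\le M,\ j'\neq j}\frac{1-\e(t-\theta-j'\alpha)}{1-\e((j-j')\alpha)}.
$$
By Lemma \ref{sine} and Bernstein's inequality, $f^j$ and its derivative are $\lesssim1$ on $|\Im t|\le1/M$. So $|f^j(\theta^\pm+j'\alpha)-\delta_{jj'}|\lesssim d$ for $|j'|\le M$. Then \eqref{test} and \eqref{tails} give
\begin{equation}\label{approx}
|\Phi(j+\ell,j)-F[f^j](\ell)|\lesssim d\sum_\pm\sum_{j'}|P^\pm(j'+\ell,j')|+de^{-g|\ell|}.
\end{equation}
By \eqref{off}, the right-hand side is $\lesssim e^{-g|\ell|}$. So is $|F[f^j](\ell)|$, by \eqref{testbound}. Together with \eqref{tails}, this proves the first bound in (1).

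\emph{Step 2: independence.} Normalize $\|u^\pm\|=1$. Then $\|\tilde u^\pm\|\ge c$ by \eqref{average} and \eqref{normal}. So \eqref{tails} gives $\sum_{|i|>M}|u^\pm_i|\le Cd$ and $\|u^\pm\|_{\ell^1}\lesssim1$. Define the bounded Hermitian form
$$
\Omega_0(v,v')=\frac1{2\pi}\sum_jb'(\theta+j\alpha)v_j\overline{v'_j}.
$$
Taking imaginary parts in $\la\hat K_{\theta^\pm}u^\pm,u^\pm\ra=z$, we obtain
$$
d=\Im\theta^\pm\,\big(2\pi\Omega_0(u^\pm)+O(|\theta^\pm-\theta|)\big).
$$
By \eqref{close}, $\pm\Omega_0(u^\pm)\gtrsim1$. The determinant of $\Omega_0$ in the basis $u^+,u^-$ is therefore negative, with modulus $\gtrsim1$. In particular $\|u^+\wedge u^-\|\gtrsim1$. The same argument gives $\|\tilde u^+\wedge\tilde u^-\|\gtrsim1$.

The columns of $\Phi$ are $\Phi(\cdot,j)=\overline{\tilde u^+_j}u^++\overline{\tilde u^-_j}u^-$. Step 1 now gives $|\tilde u_j^\pm|\lesssim1$, and then $\|\tilde u^\pm\|_{\ell^1}\lesssim1$ by \eqref{tails}. Since $\|(\hat K_\theta-E)u^\pm\|\lesssim d$, this completes the proof of (1). Summing \eqref{approx} over $\ell$ proves (3).

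It also follows that some $2\times2$ minor of $(\tilde u^+,\tilde u^-)$, say in rows $j_1,j_2$, has modulus $\gtrsim1$. The corresponding columns $v^1,v^2$ of $\Phi$ form a basis of $\mathcal U=\operatorname{span}(u^+,u^-)$. The change of basis and its inverse have norm $\lesssim1$.

\emph{Step 3: the flux is almost constant.} For $v=c_+u^++c_-u^-$, put $\psi_v=c_+\psi^++c_-\psi^-$. This is a section of $\CE_x(z)$. We claim that, uniformly on $\T$,
\begin{equation}\label{flux}
\|\psi_v-\Psi_\theta v\|_\CY\lesssim d\|v\|,\qquad|\Omega(\psi_v)-\Omega_0(v)|\lesssim d\|v\|^2.
\end{equation}
The first bound follows from \eqref{close} and Step 2. For the second, let $\omega(x)=\Omega(\psi(x),\psi'(x))$ with $\psi,\psi'\in\{\psi^+,\psi^-\}$. Since $\tau\psi^\pm(x)=\e(\theta^\pm)\psi^\pm(x+\alpha)$, \eqref{shift} gives $|\omega(\cdot+\alpha)-\omega|\lesssim d$. By \eqref{beta}, $|\omega_\ell|\lesssim d$ for $0<|\ell|\le2M$. The bounds on $u^\pm$ in Step 2 give $\sum_{|\ell|>2M}|\omega_\ell|\lesssim d$. So $|\omega-[\omega]|\lesssim d$. Finally, the first bound and \eqref{average} identify the mean.

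\emph{Step 4: location of the sites.} Put $n_+=0$ and $n_-=-n$. Suppose that $v\in\mathcal U$ satisfies, for one choice of sign and a nonempty $I\subset\{j_1,j_2\}$,
\begin{equation}\label{hyp}
\pm\Omega_0(v)\gtrsim1,\qquad|v_j|\lesssim e^{-g\dist(j,I)}.
\end{equation}
Choose $\zeta$ with $|\zeta|=1$ and $\pm\Re\,\Omega_0(v,\zeta u^\pm)\ge0$. Then $\pm\Omega_0\gtrsim1$ on the whole segment from $v$ to $\zeta u^\pm$. By \eqref{flux} and Lemma \ref{functional}, $|\Lambda^\pm(\psi_{v'})|\gtrsim1$ on $\T$ for every $v'$ in this segment. Hence $\deg\Lambda^\pm(\psi_v)=n_\pm$, by \eqref{close}. By \eqref{flux} and Rouch\'e's theorem, $\Lambda^\pm(\Psi_\theta v)$ also has modulus $\gtrsim1$ and winding number $n_\pm$. Now \eqref{jensen} gives $e^{tn_\pm}\lesssim\max_{j\in I}e^{tj}$ for $|t|=g/2$. In other words, $n_\pm$ lies within $o(n)$ of the convex hull of $I$.

The vectors $u^\pm$ satisfy \eqref{hyp} with $I=\{j_1,j_2\}$. Therefore $|j_1-j_2|\ge|n|-o(n)$, and $\Omega_0(v^1,v^2)$ is exponentially small. The determinant bound of Step 2 then shows that $\Omega_0(v^1)$ and $\Omega_0(v^2)$ have opposite signs and moduli $\gtrsim1$. Number the sites so that $\Omega_0(v^1)>0$. Then $v^1$ and $v^2$ satisfy \eqref{hyp} with $I=\{j_1\}$ and $I=\{j_2\}$ respectively. This proves (2).
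\end{proof}

\subsection{Lower bound -- Type I energies}

\begin{prop}\label{noshort}
If $E_*$ is of Type I and $\rho>\gamma$, there is no $\rho$-short sequence.
\end{prop}

\begin{proof}
Suppose that there is one, and take $g_2\in(\gamma,\rho)$ close to $\gamma$. Near $(V_*,E_*)$, the kernel $K-z$ has a uniformly bounded inverse $R'$ in $\CW_{0,g_2}$. In case (b) it is $(\CF^+)^\sharp$. In case (a) it is $\CG^y$ with $y=-g_2/2\pi$, a height at which $L(z,\cdot)$ is positive and, by the Type I hypothesis, has slope $-2\pi$. By Lemma \ref{inverses}(2) and (3) respectively,
$$
\operatorname{rank}(\hat R_\theta-\hat R'_\theta)=1,\qquad|\hat R'_\theta(i,j)|\le Ce^{g_2|i-j|}.
$$

Let $I$ be the $\eps|n|$-neighborhood of the segment from $0$ to $-n$. Choose a unit vector $v\in\operatorname{span}(v^1,v^2)$ such that $f=\mathbf 1_Iv$ is annihilated by $\hat R_\theta-\hat R'_\theta$. Then
$$
|\la\hat R_\theta f,f\ra|=|\la\hat R'_\theta f,f\ra|\lesssim e^{g_2(1+2\eps)|n|}.
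$$
By Proposition \ref{structure}, $v^1$ and $v^2$ are almost orthogonal, so the coefficients of $v$ are $\lesssim1$. Hence $\|f\|\to1$ and $\|(\hat K_\theta-\bar z)v\|\lesssim d$. Since $\hat R_\theta=(\hat K_\theta-z)^{-1}$ on $\ell^2$, we have
$$
\|f\|^2=\la\hat R_\theta f,(\hat K_\theta-\bar z)v\ra\lesssim d\|\hat R_\theta f\|,
\qquad\text{so}\qquad
\Im\la\hat R_\theta f,f\ra=d\|\hat R_\theta f\|^2\gtrsim d^{-1}.
$$
Thus $\rho\le g_2(1+2\eps)$, which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the given potential and energy as $(V_*,E_*)$. The upper bound is Corollary \ref{cor-upper}.

Since $N$ is continuous and not constant near $E_*$, there are energies $E\to E_*$ in $\Sigma$ with $N(E)+c_0\equiv n\alpha$ and $|n|\to\infty$. By Proposition \ref{noshort}, the corresponding intervals $J$ eventually have positive length. Gap labelling then gives $c_0\equiv k_0\alpha$ for some $k_0\in\Z$.

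If the lower bound in \eqref{law} failed, a subsequence of the triples $(V_*,E_k^-,k+k_0)$ would be $\rho$-short for some $\rho>\gamma$. This contradicts Proposition \ref{noshort}.
\end{proof}

\subsection{Lower bound -- typical potentials}
We are now in case (a), so $K=H$, $c_0=0$ and $n=k$. For $\nu\in\Z$, let
$$
W_\nu(x)=(1+|\nu|)^{-2}e^{-2\pi r|\nu|}(\cos2\pi\nu x+\sin2\pi\nu x).
$$

Consider a $\rho$-short sequence $(V_*,E,k)$ with $E=E_k^-(V_*)$ and $\rho>\gamma$. Let $v^1,v^2$ be given by Proposition \ref{structure}. Subtracting from $v^2$ a multiple of $v^1$, with coefficient $\lesssim e^{-g|k|}$, we may assume that $\la v^1,v^2\ra=0$. This preserves the bounds on $v^2$ in (1) and (2). Let $p_1,p_2$ be the functions with Fourier coefficients $v^1,v^2$, and let $w=p_1\overline{p_2}$ on $\T$.

\begin{lemma}\label{transversal}
There is $\nu=\nu(k)$ with $|\nu|\le2|k|$ and $|[W_\nu w]|\gtrsim e^{-\gamma|k|}$.
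\end{lemma}

\begin{proof}
Let $\delta=d+\max_je^{-2\pi r|j|}|w_j|$. We have $\rho>\gamma$, $2\pi r\ge\gamma$ and $|w_j|\lesssim1$. So it suffices to show that $\delta\gtrsim e^{-\gamma|k|}$.

Put $\mathbf p_i=(p_i,\ \e(-\theta)p_i(\cdot-\alpha))^T$ and
$$
Q=\tfrac12\big(\mathbf p_1\overline{\mathbf p}_2^{\,T}+\overline{\mathbf p}_2\mathbf p_1^T\big)=\begin{pmatrix}w&\tilde w\\ \tilde w&w(\cdot-\alpha)\end{pmatrix},\qquad
\CD Y=Y(\cdot+\alpha)-S_EYS_E^T .
$$
By Proposition \ref{structure}(1), $\|S_E\mathbf p_i-\e(\theta)\mathbf p_i(\cdot+\alpha)\|_{L^2}\lesssim d$. So all Fourier coefficients of $\CD Q$ are $\lesssim d$. Also $\|Q_j\|\lesssim e^{-g|j-k|}$, and we fix $M=O(|k|)$, $M\ge2|k|$, with $\sum_{|j|>M}\|Q_j\|\le d$. By Proposition \ref{structure}(2), $\|Q\|\ge c|\mathbf p_1||\mathbf p_2|\gtrsim1$ on $\T$. Hence
\begin{equation}\label{bigmode}
\|Q_{j_0}\|\gtrsim1\qquad\text{for some }j_0=k+o(k).
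\end{equation}

The off-diagonal entry of $\CD Q$ is $\tilde w(\cdot+\alpha)+\tilde w-(E-V_*)w$. The Fourier coefficients of $V_*$ are $O(e^{-2\pi r|j|})$, so those of $(E-V_*)w$ are $\lesssim\delta e^{2\pi r|j|}$. Moreover $|1+\e(j\alpha)|\gtrsim1$ for $|j|\le M$, by \eqref{beta}. We conclude that
\begin{equation}\label{lowmodes}
\|Q_j\|\lesssim\delta e^{2\pi r|j|}\qquad\text{for all }j.
\end{equation}
If $h(E_*)=r$, then \eqref{bigmode} and \eqref{lowmodes} finish the proof.

Suppose now that $h(E_*)<r$ and $k>0$. (For $k<0$, reverse the signs of all frequencies and heights.) Fix $y\in(h(E_*),r)$ close to $h(E_*)$, so that $E_*$ is hyperbolic at height $y$. Let $Q^+=\sum_{0<j\le M}Q_j\e(jx)$. The coefficients of $\CD$ are bounded and holomorphic in $|\Im x|<r$. So \eqref{lowmodes} gives $\|(\CD Q^+)_j\|\lesssim\delta e^{-2\pi r|j|}$ for $j\le0$. Writing $\CD Q^+=\CD Q-\CD(Q-Q^+)$, we get in the same way $\|(\CD Q^+)_j\|\lesssim\delta$ for $j>0$. Since $0<y<r$, it follows that $\|\CD Q^+\|\lesssim\delta$ in a fixed neighborhood of $\T+\ii y$.

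In that neighborhood we use \eqref{diag}, which holds with uniform bounds for $E$ near $E_*$. Write $B^{-1}Q^+(B^{-1})^T=\left(\begin{smallmatrix}Y_1&Y_0\\Y_0&Y_2\end{smallmatrix}\right)$. The functions
$$
Y_1(\cdot+\alpha)-\mu^2Y_1,\qquad Y_2(\cdot+\alpha)-\mu^{-2}Y_2,\qquad Y_0(\cdot+\alpha)-Y_0
$$
are all $\lesssim\delta$ in modulus. On $\T+\ii y$, hyperbolicity gives $|Y_1|,|Y_2|\lesssim\delta$, and \eqref{beta} gives $|Y_0-[Y_0]|\lesssim\delta$. The determinant $\det Q^+=Y_1Y_2-Y_0^2$ contains only positive frequencies, so its mean is zero. Therefore $|[Y_0]|\lesssim\delta$ as well.

Thus $\|Q^+\|\lesssim\delta$ on $\T+\ii y$, and \eqref{bigmode} gives $e^{-2\pi yk}\lesssim\delta$. Since $2\pi y$ can be taken arbitrarily close to $\gamma$, the lemma follows.
\end{proof}

\begin{prop}\label{opening}
Suppose that $\rho\ge\gamma+3\eps$. For all large $|k|$ in the sequence,
\begin{equation}\label{porous}
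|G_k(V_*+tW_\nu)|>e^{-\rho|k|}\qquad\text{whenever }e^{-2\eps|k|}\le|t|\le e^{-\eps|k|}.
\end{equation}
\end{prop}

\begin{proof}
Otherwise, along a subsequence, there are such $t$ for which $V'=V_*+tW_\nu$ has $|G_k(V')|\le d$. Gap edges are $1$-Lipschitz in the supremum norm of the potential on $\T$, so $E'=E_k^-(V')$ satisfies $|E'-E|\le2|t|$. Thus $(V',E',k)$ is also $\rho$-short. Fix $g>\gamma-\eps/2$. The two sequences have the same $\theta$, and hence the same polynomials $f^j$.

Mark the objects of the new sequence by a prime, and let $v'=\Phi'(\cdot,j_1)$. By Proposition \ref{structure}(3) and the Lipschitz form of \eqref{Fbound}, we can write
$$
v'-v^1=\Delta^1+\Delta^2,\qquad|\Delta^1_j|\lesssim|t|e^{-g|j-j_1|},\qquad\|\Delta^2\|\lesssim d.
$$
By Proposition \ref{structure}(1), both $\la(\hat H'_\theta-E')v',v^2\ra$ and $\la v',(\hat H_\theta-E)v^2\ra$ are $\lesssim d$ in modulus. Their difference is $\la Zv',v^2\ra$, where $Z$ is the Fourier matrix of multiplication by $tW_\nu-(E'-E)$.

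By orthogonality, $\la Zv^1,v^2\ra=t[W_\nu w]$. Moreover $|Z(i,j)|\le C|t|e^{-2\pi r|i-j|}$, so $|\la Z\Delta^1,v^2\ra|\lesssim t^2e^{-g|k|}$. With Lemma \ref{transversal}, we obtain
$$
|t|e^{-\gamma|k|}\lesssim d+t^2e^{-g|k|}.
$$
In the given range of $t$, this says that $1\lesssim e^{-\eps|k|}+e^{-\eps|k|/2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathbb P$ be the law of $\sum_\nu\xi_\nu W_\nu$, where the $\xi_\nu$ are independent and uniform on $[-1,1]$. Since $\sum_\nu|W_\nu|_r<\infty$, it has compact support in $C^\omega_r$.

For rational $\rho,\eps>0$, let $\mathcal B_{k,\nu}^{\rho,\eps}$ be the set of potentials $V_*$ that satisfy both $|G_k(V_*)|\le e^{-\rho|k|}$ and \eqref{porous}. It is the intersection of a closed set and an open set. If two of its points differ by $tW_\nu$ with $|t|\le e^{-\eps|k|}$, then $|t|<e^{-2\eps|k|}$. Integrating first in $\xi_\nu$, we see that every translate of this set has $\mathbb P$-measure at most $Ce^{-\eps|k|}$. By the Borel--Cantelli lemma, every translate of
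$$
\mathcal B=\bigcup_{\rho,\eps}\ \limsup_{|k|\to\infty}\ \bigcup_{|\nu|\le2|k|}\mathcal B^{\rho,\eps}_{k,\nu}
$$
is $\mathbb P$-null.

Suppose that \eqref{law} fails at a subcritical energy $E_*$ of a potential $V_*$. By Corollary \ref{cor-upper}, it is the lower bound that fails. So there is a $\rho$-short sequence $(V_*,E_k^-,k)$ with $\rho\ge\gamma(E_*)+3\eps$, for some rational $\rho,\eps>0$. By Proposition \ref{opening}, $V_*\in\mathcal B$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{sine}}\label{appA}

We may assume that $I$ has exactly $M$ elements. The continuous function $\max\{\ln|1-\e(\cdot)|,\ln\delta\}$ has mean tending to $0$ as $\delta\to0$, and its Birkhoff averages converge uniformly. So it suffices to show that the sum of $-\ln\|t-j\alpha\|_\T$, over those $j\in I\setminus\{j_0\}$ with $\|t-j\alpha\|_\T<\delta$, is at most $8M\delta\ln(e/\delta)+o(M)$.

Let $q_n\le M<q_{n+1}$ be consecutive denominators in the continued fraction expansion of $\alpha$. Split $I$ into at most $2M/q_n$ blocks of at most $q_n$ consecutive integers. For $j\ne j_0$ we have $\|t-j\alpha\|_\T\ge1/(4q_{n+1})$. So the points nearest to $0$ in the various blocks contribute at most $(2M/q_n)\ln(4q_{n+1})$ in total. This is $o(M)$, because $\beta(\alpha)=0$.

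Within a block the points are $1/(2q_n)$-separated. Hence the $(m+1)$-st nearest point is at distance at least $m/(4q_n)$ from $0$. The remaining points of a block therefore contribute at most $\sum_{1\le m\le4q_n\delta}\ln(4q_n/m)\le4q_n\delta\ln(e/\delta)$. Summing over the blocks completes the proof. \qed

\section{Proof of Lemma \ref{inverses}}\label{appB}

(1) Let $\CF^+_x$ and $\CF_x^-$ be the lower and upper triangular inverses of $H_x-z$. Up to sign, their entries are entries of transfer matrices. By unique ergodicity they are $O(e^{(L(z,y)+\eps)|m-m'|})$, uniformly for $x$ in a thin strip around $\T+\ii y$. Cauchy's estimates give the claim.

(2) Let $\psi^\pm$ be the solutions that decay at $\pm\infty$, given by \eqref{diag}. With the Wronskian suitably normalized, the Green's function is $\CG_x^y(m,m')=\psi^-_{\min(m,m')}\psi^+_{\max(m,m')}$. It is holomorphic in $x$, and is $O(e^{-(L(z,y)-\eps)|m-m'|})$ in a thin strip around $\T+\ii y$. The matrix $\CG_x^y-\CF_x^\pm$ has entries $\psi^\mp_m\psi^\pm_{m'}$, so its rank is one.

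(3) Let $y_1<y_2$ and $\zeta=\e(\theta)$. Identify $\CH_i=L^2(\T+\ii y_i)$ with a weighted space of Fourier coefficients. Then $\hat H_\theta-z$ is the operator
$$
\CL=\zeta T+(\zeta T)^{-1}+V-z,
$$
and by (2) it is invertible on each $\CH_i$. On $\CH_1+\CH_2$ it is therefore onto, and its null space is $(\hat\CG^{y_1}_\theta-\hat\CG_\theta^{y_2})(\CH_1\cap\CH_2)$. So the rank in question is the index of $\CL$ on $\CH_1+\CH_2$.

Let $\Pi$ be the projection onto nonnegative frequencies. It commutes with $\CL$ modulo compact operators, and $\CH_1+\CH_2=(1-\Pi)\CH_1\oplus\Pi\CH_2$. Hence the index equals $\iota_2-\iota_1$, where $\iota_i$ is the index of the Toeplitz operator $\Pi\CL\Pi$ on $\Pi\CH_i$.

For invertible operators that commute with $\Pi$ modulo compacts, the Toeplitz index is additive under products and invariant under homotopy. It equals $0$ for $T$, and $-\deg\det B$ for multiplication by a matrix function $B$. Now $\CL$ is the Schur complement of the lower right entry of
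$$
\zeta T-S_z=\begin{pmatrix}\zeta T+V-z&1\\-1&\zeta T\end{pmatrix}
=B(\cdot+\alpha)\begin{pmatrix}\zeta T-\mu&0\\0&\zeta T-\mu^{-1}\end{pmatrix}B^{-1},
$$
where we used \eqref{diag} at height $y_i$. So $\iota_i$ is the sum of the Toeplitz indices of $\zeta T-\mu$ and $\zeta T-\mu^{-1}$.

The operators $\mu^{-1}T$ and $T^{-1}\mu^{-1}$ have spectral radius $e^{-L(z,y_i)}$, and $|\ln|\zeta||<L(z,y_i)$. Therefore $\zeta T-\mu$ is homotopic through invertible operators to $-\mu$, and $\zeta T-\mu^{-1}$ to $\zeta T$. Thus $\iota_i=-\deg\mu(\cdot+\ii y_i)$, which is the slope of $L(z,\cdot)$ at $y_i$ divided by $2\pi$. We conclude that $\iota_2-\iota_1=1$. \qed

\end{document}
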